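\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\Ch}{\mathcal C}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Grin}{Gr(O(\infty))}

\begin{document}

\title{Representation Rings and Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wenzl's theorem that the representation rings of
$O(N)$ and $Sp(N)$ are quotients of the stable ring $\Grin$, with quotient map
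given by a reflection group. It consists of expanding one symmetric polynomial
in two ways. Neither fusion categories nor determinantal character formulas are
needed, and the same argument covers all the groups. The description of the
quotient map as a limit of fusion quotients and the restriction rules from
$Gl(N)$ follow as corollaries.
\end{abstract}

\maketitle

The simple modules of $G=O(N)$ and $G=Sp(N)$ are labeled by Young diagrams, and
the decomposition of a given tensor product stops depending on $N$ once $N$ is
large. These stable multiplicities define a ring $\Grin$. For small $N$, some
diagrams no longer label modules. They have to be discarded or traded, with a
sign, for other diagrams. Wenzl \cite[Theorem 1.9]{W} showed that one obtains a
ring homomorphism from $\Grin$ onto the representation ring $Gr(G)$ by moving
the column lengths of a diagram into a chamber of a reflection group $W$ of type
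$D_\infty$ or $B_\infty$.

We derive this theorem from one symmetric polynomial $\Phi$, built from the
exterior powers of the vector representation $V$. Its Schur coefficients
multiply by a rule which is independent of $G$. This is seen by splitting the
variables into two sets. They also obey the reflection rule, because $\Phi$ is
essentially the numerator in Weyl's character formula for a Lie algebra
$\so_{2m}$ or $\spp_{2m}$ acting on $\La(V\otimes\CC^m)$. The two statements
together are the theorem.

The paper is organized as follows. The first section introduces $\Phi$, proves
the product rule and deduces the main result, Theorem \ref{main}, from the
reflection rule. The reflection rule is proved in Section 2. Section 3, which is
not needed for the main result, treats fusion rings and restriction
coefficients. Apart from basic facts about Schur functions, we quote only Weyl's
construction of the simple $G$-modules, which fixes their labels, the spin
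representation, and highest weight theory with Weyl's character formula.

The subject has a long history. Wenzl's proof passes through level-rank duality
for fusion rings, and with it through $q$-Brauer algebras and tilting modules.
The shortest earlier route known to us is that of Koike and Terada \cite{KT},
whose rule is equivalent to King's \cite{Ki}; see \cite[Section 3.4]{SSW} for
the translation into the language of $W$. It starts from Weyl's determinantal
formulas for the characters of $G$, which for $O(N)$ have to be established for
both parities of $N$ and on both components of the group. These determinants are
rewritten in terms of exterior powers and then folded, and the structure
constants are identified by a further argument. We bypass these steps. No
character formula for $G$ is used, and the parity of $N$ and the components of
$O(N)$ play no role.

Our ingredients are known. Generating functions like $\Phi$ go back to
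Littlewood. Lemma \ref{product} is the rule of Newell \cite{Ne} and Littlewood
\cite{Li}, and the factorization in its proof is the one used in
\cite[Section 5]{KFJ}. Lemma \ref{decomp} is skew Howe duality \cite{Ho},
\cite{Ha}, for which we include a proof. The closest predecessor of Section 2 is
the work of Cheng, Kwon and Wang \cite{CKW}, who combine such dualities with
Kostant's form of the character formula to study modules of Lie superalgebras.
Enright and Willenbring \cite{EW} obtained restriction rules from the analogous
duality for the symmetric algebra, where the dual modules are infinite
dimensional and need a much deeper character formula. The contribution of this
note is the observation that the two lemmas, applied to the same polynomial,
give the whole theorem.

\section{Quotient maps}

\subsection{Simple modules}\label{simple}
Let $V=\CC^N$, $N\geq 1$, carry a nondegenerate bilinear form with
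$(v,v')=\eta\,(v',v)$. Its isometry group $G$ is $O(N)$ if $\eta=1$ (the
orthogonal case) and $Sp(N)$ if $\eta=-1$ (the symplectic case). A Young diagram
$\la$ is identified with its sequence of row lengths. It has $|\la|$ boxes, and
its transpose is $\la'$. We put
$$D(O(N))=\{\la:\ \la_1+\la_2\leq N\},\qquad
  D(Sp(N))=\{\la:\ \la_1\leq N/2\}.$$

Let $F^\la=F^\la(V)$ be the Schur module of $Gl(V)$, and let $n=|\la|$. A tensor
in $V^{\otimes n}$ is \emph{traceless} if it is killed by the contraction of any
two factors. The simple $G$-modules are labeled by Weyl's construction
(\cite[Chapters V, VI]{Wy}, \cite[Sections 17.3, 19.5]{FH}):

\smallskip
\emph{If $\la'\in D(G)$, the traceless tensors in a copy of $F^\la$ in
$V^{\otimes n}$ form a simple $G$-module $V_\la$. The classes $[V_\la]$ so
obtained are a $\Z$-basis of $Gr(G)$. If $G=O(2k+1)$ and $\la$ has at most $k$
rows, $V_\la$ restricts to the simple $SO(2k+1)$-module with highest weight
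$\la$.}
\smallskip

The choice of the copy does not matter. By Schur duality, any two copies are
related by an invertible element of $\CC S_n$, and $\CC S_n$ preserves the space
of traceless tensors.

The ring $\Grin$ has a $\Z$-basis $\{[\la]\}$ labeled by all Young diagrams, and
$[\la][\mu]=\sum_\nu d_{\la\mu}^\nu[\nu]$. Here $d_{\la\mu}^\nu$ is the
multiplicity of $V_\nu$ in $V_\la\otimes V_\mu$ for $SO(2k+1)$, with $k$ large.
That it does not depend on $k$ will come out of the proof of Theorem \ref{main}.

\subsection{The reflection group}
Let $W(m)$ be the group of signed permutations of the first $m$ coordinates of a
sequence, with an even number of sign changes in the orthogonal case. Let
$W=\bigcup_m W(m)$, with sign character $\ve$. We define
$$w.\la=w(\la+\rho)-\rho,\qquad
\rho_i=\begin{cases}1-N/2-i&\text{for } O(N),\\
                    -N/2-i&\text{for } Sp(N).\end{cases}$$
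(The symplectic $\rho$ is misprinted as $(N/2-i)_i$ in \cite[Section 1.5]{W}.
The limit taken there gives the value above, see Section \ref{fusion}.)
The transposed action is $w'.\la=(w.\la')'$, defined whenever $w.\la'$ is a
Young diagram. We call $\la$ \emph{singular} if $\la+\rho$ is fixed by a
reflection in $W$.

When working with $W(m)$, $m\geq2$, we only keep the first $m$ coordinates. The
inequalities $x_1>\dots>x_m$, together with $x_1+x_2<0$ in the orthogonal case
and $x_1<0$ in the symplectic case, define an open Weyl chamber
$\Ch(m)\subset\R^m$. A diagram $\mu$ with at most $m$ rows is in $D(G)$ if and
only if $\mu+\rho\in\Ch(m)$.

\begin{lemma}\label{orbit}
A Young diagram $\la$ is either singular, or there is a unique $w\in W$ with
$w.\la\in D(G)$, but not both. If $m\geq 2$ and $m>|\la|$, the reflection,
respectively $w$, can be found in $W(m)$.
\end{lemma}

\begin{proof}
Put $x=\la+\rho$. If no reflection in $W(m)$ fixes $x$, some $w\in W(m)$ moves
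it into $\Ch(m)$. Then the first $m$ coordinates of $w.\la$ are weakly
decreasing integers. The last of them is nonnegative, because
$\rho_m\leq x_i\leq\la_1\leq m-1\leq-\rho_m$ for $i\leq m$. Hence
$w.\la\in D(G)$. The remaining claims hold because each $W(k)$ acts simply
transitively on its open chambers.
\end{proof}

\subsection{A generating function}
Let $s_\la$ be the Schur functions and $c_{\la\mu}^\nu$ their structure
constants. We use the following facts \cite[I.3--I.5]{M}:
\begin{equation}\label{schur}
\prod_{i,j}(1-y_iz_j)^{-1}=\sum_\gamma s_\gamma(y)s_\gamma(z),\qquad
s_\nu(y,z)=\sum_{\alpha,\beta}c_{\alpha\beta}^\nu s_\alpha(y)s_\beta(z),\qquad
c_{\la'\mu'}^{\nu'}=c_{\la\mu}^\nu.
\end{equation}
For $y=(y_1,\dots,y_m)$, let $K(y)=\prod(1-y_iy_j)$, where the product is over
$i<j$ in the orthogonal case and over $i\leq j$ in the symplectic case. Let
$E(t)=\sum_k[\La^kV]\,t^k$. We define elements $\chi_\la\in Gr(G)$ by expanding
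the symmetric polynomial
\begin{equation}\label{phi}
\Phi(y)=K(y)\prod_{i=1}^mE(y_i)=\sum_\la\chi_\la\,s_\la(y).
\end{equation}
Setting $y_m=0$ shows that $\chi_\la$ does not depend on $m$, as long as $\la$
has at most $m$ rows. So $\chi_\la$ is defined for every Young diagram, and
$\chi_\emptyset=1$.

\begin{lemma}[Product rule]\label{product}
We have $\chi_\la\chi_\mu=\sum_\nu n_{\la\mu}^\nu\chi_\nu$, where
$n_{\la\mu}^\nu=\sum_{\alpha,\beta,\gamma}
c_{\alpha\gamma}^\la c_{\beta\gamma}^\mu c_{\alpha\beta}^\nu$.
These numbers do not depend on $G$, vanish unless $|\nu|\leq|\la|+|\mu|$, and
satisfy $n_{\la'\mu'}^{\nu'}=n_{\la\mu}^\nu$.
\end{lemma}

\begin{proof}
In both cases $K(y,z)=K(y)K(z)\prod_{i,j}(1-y_iz_j)$. Hence, by \eqref{schur},
$$\Phi(y)\Phi(z)=\Phi(y,z)\prod_{i,j}(1-y_iz_j)^{-1}
=\sum_{\nu,\alpha,\beta,\gamma}\chi_\nu\,c_{\alpha\beta}^\nu\,
s_\alpha(y)s_\gamma(y)\,s_\beta(z)s_\gamma(z).$$
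Compare the coefficients of $s_\la(y)s_\mu(z)$. The properties of
$n_{\la\mu}^\nu$ can be read off from its formula and \eqref{schur}.
\end{proof}

\begin{prop}[Reflection rule]\label{reflection}
If $\la$ is singular, then $\chi_\la=0$. If $w.\la\in D(G)$, then
$\chi_\la=\ve(w)[V_{(w.\la)'}]$.
\end{prop}

We postpone the proof to Section 2.

\subsection{The main theorem}
The following statement contains Theorem 1.9 of \cite{W}, together with
Propositions 1.5 and 1.6 there, on which its formulation depends.

\begin{theorem}\label{main}
Let $G=O(N)$, or $G=Sp(N)$ with $N$ even.

\textup{(a)} The map $[\la]\mapsto[\la']$ is an automorphism of $\Grin$.

\textup{(b)} There is an ideal $\I_G$ such that the elements $[\la]$,
$\la\in D(G)$, form a $\Z$-basis of $\Grin/\I_G$. Modulo $\I_G$ we have
$[\la]\equiv0$ if $\la$ is singular, and $[\la]\equiv\ve(w)[w.\la]$ if
$w.\la\in D(G)$.

\textup{(c)} The map $[\la]\mapsto[V_{\la'}]$, $\la\in D(G)$, is a ring
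isomorphism from $\Grin/\I_G$ onto $Gr(G)$.

\textup{(d)} There is a surjective ring homomorphism $\Grin\to Gr(G)$ which
sends $[\la]$ to $0$ if $\la'$ is singular, and to $\ve(w)[V_{w'.\la}]$ if
$w.\la'\in D(G)$.
\end{theorem}

\begin{proof}
Fix $\la$ and $\mu$, and first take the group $O(2k+1)$ with
$k\geq|\la|+|\mu|$. If $|\nu|\leq k$, then $\chi_{\nu'}=[V_\nu]$ by Proposition
\ref{reflection}, and $V_\nu$ restricts to the simple $SO(2k+1)$-module with
highest weight $\nu$. So Lemma \ref{product}, applied to
$\chi_{\la'}\chi_{\mu'}$, gives
$$d_{\la\mu}^\nu=n_{\la'\mu'}^{\nu'}=n_{\la\mu}^\nu.$$
This is independent of $k$ and invariant under transposition, which proves (a).

Now let $G$ be arbitrary. As $d_{\la\mu}^\nu=n_{\la\mu}^\nu$, Lemma
\ref{product} says that $[\la]\mapsto\chi_\la$ is a ring homomorphism
$\Grin\to Gr(G)$. Let $\I_G$ be its kernel. By Proposition \ref{reflection}, the
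elements $[\la]$ with $\la\in D(G)$ are mapped bijectively onto the basis of
simple modules, and the congruences in (b) hold. This proves (b) and (c).
Composing with the automorphism in (a) gives (d).
\end{proof}

\section{Exterior algebras}

\subsection{A commuting action}
Fix $m\geq2$. Let $U=U_+\oplus U_-$, where $U_\pm$ has the basis
$u_{\pm1},\dots,u_{\pm m}$. We give $U$ the bilinear form with the same symmetry
sign $\eta$ as $V$ for which $U_+$ and $U_-$ are isotropic and
$(u_{-i},u_j)=\delta_{ij}$ for $i,j>0$. The Lie algebra $\kk$ of its isometry
group is $\so_{2m}$ in the orthogonal case and $\spp_{2m}$ in the symplectic
case. It is spanned by the maps
$$X(u,u'):\ z\mapsto(u',z)\,u-\eta\,(u,z)\,u',\qquad u,u'\in U.$$

The product form on $V\otimes U$ is symmetric in both cases. Hence
$\so(V\otimes U)$ has a spin representation on
$$M=\La(V\otimes U_+),$$
which we recall \cite[Section 20.1]{FH}. For $p\in V\otimes U_+$, let $\psi(p)$
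be exterior multiplication by $p$. For $p\in V\otimes U_-$, let $\psi(p)$ be the
antiderivation which extends $(p,\,\cdot\,)$. Extending $\psi$ linearly, we have
$\psi(p)\psi(q)+\psi(q)\psi(p)=(p,q)$. The element $z\mapsto(q,z)p-(p,z)q$ of
$\so(V\otimes U)$ acts on $M$ by $\frac12[\psi(p),\psi(q)]$.

We let $\kk$ act on $M$ through the embedding $X\mapsto1\otimes X$. Choose bases
of $V$ with $(v^a,v_b)=\delta_{ab}$. Since $\sum_a(v^a,v)v_a=v$ and
$\sum_a(v_a,v)v^a=\eta v$, the element $X(u,u')$ acts by
$$\tfrac12\sum_a\,[\psi(v_a\otimes u),\psi(v^a\otimes u')].$$
This commutes with the natural action of $G$ on $M$, because $\psi$ is
$G$-equivariant and $\sum_av_a\otimes v^a$ is $G$-invariant. Write
$\xi_{ai}=\psi(v_a\otimes u_i)$ and $\partial_{ai}=\psi(v^a\otimes u_{-i})$ for
$i>0$. Then
\begin{align*}
X(u_i,u_{-j})\quad&\text{acts by}\quad R_{ij}-\tfrac N2\delta_{ij},
&R_{ij}&=\sum_a\xi_{ai}\partial_{aj},\\
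X(u_{-i},u_{-j})\quad&\text{acts by}\quad T_{ij},
&T_{ij}&=\sum_{a,b}(v_a,v_b)\,\partial_{bi}\partial_{aj}.
\end{align*}
The $R_{ij}$ give the natural action of $\mathfrak{gl}(U_+)$ on $M$.

\subsection{Highest weight vectors}
The elements $X(u_i,u_{-i})$ form a basis of a Cartan subalgebra of $\kk$. Let
$e_1,\dots,e_m$ be the dual basis, and put $\kappa=(N/2,\dots,N/2)$. Then $M$ is
the direct sum of the weight spaces
$$M_\mu=\La^{\mu_1}V\otimes\dots\otimes\La^{\mu_m}V,\qquad
\mu\in\Z_{\geq0}^m,$$
and $M_\mu$ has weight $\mu-\kappa$.

The Weyl group of $\kk$ is $W(m)$, and we take $\Ch(m)$ as the dominant chamber.
The positive roots are then $e_i-e_j$ for $i<j$, with root vectors acting by
$R_{ij}$, and $-e_i-e_j$, with root vectors acting by $T_{ij}$. For the latter,
$i<j$ in the orthogonal case and $i\leq j$ in the symplectic case. Half the sum
of the positive roots is $(1-i)_i$, respectively $(-i)_i$. In both cases this is
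$\rho+\kappa$. We write $L(\theta)$ for the simple $\kk$-module with highest
weight $\theta$.

\begin{lemma}\label{decomp}
As a module for $G$ and $\kk$, we have
$M\cong\bigoplus_\mu V_{\mu'}\otimes L(\mu-\kappa)$, where $\mu$ runs through
the diagrams in $D(G)$ with at most $m$ rows.
\end{lemma}

\begin{proof}
By complete reducibility, the multiplicity space of $L(\mu-\kappa)$ is the space
of vectors in $M_\mu$ which are killed by the $R_{ij}$, $i<j$, and by the
$T_{ij}$. It is zero unless $\mu-\kappa$ is dominant, and for
$\mu\in\Z_{\geq0}^m$ this says exactly that $\mu\in D(G)$.

Let $\mu\in D(G)$. The dual Cauchy formula \cite[I.(4.3$'$)]{M},
\begin{equation}\label{dualcauchy}
\La(V\otimes U_+)\cong\bigoplus_\la F^{\la'}(V)\otimes F^\la(U_+),
\end{equation}
shows that the common kernel of the $R_{ij}$, $i<j$, in $M_\mu$ is one copy of
$F^{\mu'}(V)$. View $M_\mu$ as the space of tensors in $V^{\otimes|\mu|}$ which
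are alternating in each of $m$ blocks of factors. On such tensors, all
contractions of a factor in block $i$ with a factor in block $j$ agree up to
sign, and they agree with $T_{ij}$ up to a nonzero scalar. (Both vanish for
$i=j$ in the orthogonal case, and $T_{ij}M_\mu=0$ if there is no such pair of
factors.) So the multiplicity space consists of the traceless tensors in a copy
of $F^{\mu'}(V)$. This is $V_{\mu'}$.
\end{proof}

\subsection{Proof of Proposition \ref{reflection}}
Take $m\geq2$ with $m>|\la|$. The $\kk$-character of $M$, with coefficients in
$Gr(G)$, is $y^{-\kappa}\prod_iE(y_i)$. The Weyl denominator of $\kk$ is
$$\prod_{\alpha>0}(1-y^{-\alpha})=K(y)\prod_{i<j}(1-y_j/y_i).$$
By Weyl's character formula, its product with the character of $L(\mu-\kappa)$
is
$$\sum_{w\in W(m)}\ve(w)\,y^{w(\mu+\rho)-\rho-\kappa}
=y^{-\kappa}\sum_{w\in W(m)}\ve(w)\,y^{w.\mu}.$$
Lemma \ref{decomp} therefore gives
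\begin{equation}\label{key}
\Phi(y)\prod_{i<j}(1-y_j/y_i)
=\sum_\mu\,[V_{\mu'}]\sum_{w\in W(m)}\ve(w)\,y^{w.\mu},
\end{equation}
with $\mu$ as in that lemma. We compare the coefficients of $y^\la$. On the left
we get $\chi_\la$, since
$s_\nu(y)\prod_{i<j}(1-y_j/y_i)=\sum_{\sigma\in S_m}\ve(\sigma)y^{\sigma.\nu}$
and $\sigma.\nu$ is weakly decreasing only for $\sigma=1$. On the right, by
Lemma \ref{orbit}, no term contributes if $\la$ is singular. Otherwise, let
$w.\la\in D(G)$. Then only the term indexed by $\mu=w.\la$ and $w^{-1}$
contributes, and it gives $\ve(w)[V_{(w.\la)'}]$. \qed

\begin{remark}
1. The proof accounts for the data in the theorem. The group $W$ is the limit of
the Weyl groups of $\kk$, the sequence $\rho$ is half the sum of its positive
roots shifted by $-N/2$, and the inequality defining $D(G)$ is dominance.

2. As an example, let $G=O(2)$ and $\la=(2,2)$. The reflection
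$(x_1,x_2)\mapsto(-x_2,-x_1)$ takes $\la$ to $(1,1)$ under the dot action, so
$\chi_\la=-[V_{(2)}]$. Directly from \eqref{phi} and \eqref{dualcauchy} one
finds $\chi_\la=[F^{(2,2)}]-[F^{(2)}]=1-([V_{(2)}]+1)$.
\end{remark}

\section{Fusion rings and restriction coefficients}

\subsection{Limits of fusion quotients}\label{fusion}
In \cite{W}, the ideal $\I_G$ is constructed as a limit. We check that it is the
same ideal. In the orthogonal case, let $H=SO(2m+1)$, $\ell=N+2m-1$ and
$\rho(m)=(m+\frac12-i)_i$. In the symplectic case, let $H=Sp(2m)$,
$\ell=N/2+m+1$ and $\rho(m)=(m+1-i)_i$. The alcove $D_\ell$ is given by
$x_1>\dots>x_m>0$ and $x_1+x_2<\ell$, respectively $x_1<\ell$. The reflections
in its walls generate the affine Weyl group $W^{(\ell)}$.

The fusion ring $Gr(H)_\ell$ has a basis labeled by the diagrams $\mu$ with
$\mu+\rho(m)\in D_\ell$. The quotient map from $Gr(H)$ kills $[V_\la]$ if
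$\la+\rho(m)$ is fixed by a reflection in $W^{(\ell)}$. It sends $[V_\la]$ to
$\ve(w)[V_\mu]$ if $w(\la+\rho(m))=\mu+\rho(m)\in D_\ell$.

\begin{cor}
If $m\geq2$ and $m>|\la|$, the image of $[V_\la]$ in $Gr(H)_\ell$ is given by
the rule in Theorem \ref{main}\textup{(b)}. Hence $\sum a_\la[\la]$ is in $\I_G$
if and only if $\sum a_\la[V_\la]$ vanishes in $Gr(H)_\ell$ for all large $m$.
\end{cor}

\begin{proof}
We have $\rho(m)=\rho+(c,\dots,c)$, with $c=\ell/2$ in the orthogonal case and
$c=\ell$ in the symplectic case. Translation by $(c,\dots,c)$ takes the walls of
$\Ch(m)$ to walls of $D_\ell$. So it conjugates $W(m)$ into $W^{(\ell)}$,
preserving reflections and signs. It also takes $\mu+\rho$ into $D_\ell$ if
$\mu\in D(G)$ has at most $m$ rows. Now apply Lemma \ref{orbit}.
\end{proof}

\subsection{Restriction from $Gl(N)$}
Littlewood's coefficients are $b^\la_\nu=\sum_\beta c^\la_{\nu\beta}$. The sum is
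over the diagrams $\beta$ with all rows of even length in the orthogonal case,
and with all columns of even length in the symplectic case. We recover
\cite[Theorem 4.2]{W}.

\begin{cor}
For $\mu'\in D(G)$, the multiplicity of $V_\mu$ in the $Gl(N)$-module $F^\la$ is
$$b^\la_\mu(G)=\sum_w\ve(w)\,b^\la_{w'.\mu},$$
where the sum is over all $w\in W$ for which $w.\mu'$ is a Young diagram.
\end{cor}

\begin{proof}
We have $K(y)^{-1}=\sum_\beta s_{\beta'}(y)$, with $\beta$ as above
\cite[I.5, Example 5]{M}. So \eqref{dualcauchy} and \eqref{phi} give
$$\sum_\la[F^\la]\,s_{\la'}(y)=\prod_iE(y_i)=K(y)^{-1}\Phi(y)
=\sum_{\nu,\beta}\chi_{\nu'}\,s_{\nu'}(y)s_{\beta'}(y).$$
Hence $[F^\la]=\sum_\nu b^\la_\nu\,\chi_{\nu'}$ in $Gr(G)$. Insert Proposition
\ref{reflection} and collect the coefficient of $[V_\mu]$.
\end{proof}

\begin{thebibliography}{CKW}

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon and W. Wang, Kostant homology
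formulas for oscillator modules of Lie superalgebras, Adv. Math. 224 (2010),
1548--1588.

\bibitem[EW]{EW} T. Enright and J. Willenbring, Hilbert series, Howe duality and
branching for classical groups, Ann. of Math. 159 (2004), 337--375.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First
Course}, Springer, 1991.

\bibitem[Ha]{Ha} K. Hasegawa, Spin module versions of Weyl's reciprocity theorem
for classical Kac-Moody Lie algebras, Publ. Res. Inst. Math. Sci. 25 (1989),
741--828.

\bibitem[Ho]{Ho} R. Howe, Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[Ki]{Ki} R. C. King, Modification rules and products of irreducible
representations of the unitary, orthogonal, and symplectic groups, J. Math.
Phys. 12 (1971), 1588--1598.

\bibitem[KFJ]{KFJ} R. C. King, B. Fauser and P. D. Jarvis, Hopf algebras and
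characters of classical groups, arXiv:0710.2648.

\bibitem[KT]{KT} K. Koike and I. Terada, Young-diagrammatic methods for the
representation theory of the classical groups of type $B_n$, $C_n$, $D_n$,
J. Algebra 107 (1987), 466--511.

\bibitem[Li]{Li} D. E. Littlewood, Products and plethysms of characters with
orthogonal, symplectic and symmetric groups, Canad. J. Math. 10 (1958), 17--32.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[Ne]{Ne} M. J. Newell, Modification rules for the orthogonal and
symplectic groups, Proc. Roy. Irish Acad. Sect. A 54 (1951), 153--163.

\bibitem[SSW]{SSW} S. V. Sam, A. Snowden and J. Weyman, Homology of Littlewood
complexes, Selecta Math. 19 (2013), 655--698.

\bibitem[W]{W} H. Wenzl, Quotients of representation rings, Represent. Theory 15
(2011), 385--406; arXiv:1101.5887.

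\bibitem[Wy]{Wy} H. Weyl, \emph{The Classical Groups}, 2nd ed., Princeton
University Press, 1946.

\end{thebibliography}

\end{document}
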